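\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}

\title{Scalar curvature and volume entropy for rough perturbations of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a metric with scalar curvature at least $-6$ on a closed hyperbolic $3$-manifold has volume entropy at most $2$ if it is close to the hyperbolic metric in $C^\alpha$, for any fixed $\alpha>0$, or in the Gromov-Hausdorff sense under any fixed lower Ricci bound. This yields a Football Theorem for the volume entropy of $3$-manifolds of bounded diameter. We also construct metrics violating the entropy bound which converge to the hyperbolic metric with a common logarithmic modulus of continuity.
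\end{abstract}

The volume entropy of a closed Riemannian manifold $(M,g)$ is the growth rate of balls in its universal cover,
\[
h(g)=\lim_{r\to\infty}\frac1r\log\Vol\big(B_{\tilde g}(p,r)\big).
\]
A closed hyperbolic $3$-manifold $(M,g_0)$ has scalar curvature $-6$ and entropy $2$, and each of these quantities controls the volume of other metrics $g$ on $M$. Write $V(g)=\Vol(M,g)/\Vol(M,g_0)$. G. Perelman's work (see \cite{And06,KL08}) shows that
\begin{equation}\label{perelman}
R_g\geq-6\quad\Longrightarrow\quad V(g)\geq1,
\end{equation}
and G. Besson, G. Courtois and S. Gallot \cite{BCG95} reach the same conclusion from $h(g)\leq2$. I. Agol, P. Storm and W. Thurston \cite[Conjecture 12.2]{AST07} proposed that the first hypothesis implies the second.

\begin{conj}\label{AST}
Every closed Riemannian $3$-manifold with $R_g\geq-6$ satisfies $h(g)\leq2$.
\end{conj}

D. Kazaras, A. Song and K. Xu \cite{KSX} disproved this on every closed hyperbolic $3$-manifold, even for metrics arbitrarily $C^0$-close to $g_0$. They asked whether the conjecture survives for metrics $C^\infty$-close to $g_0$, for metrics with $\Ric_g\geq-2Ag$ where $A>1$ is a suitable threshold, and (following B. Lowe) for negatively curved metrics. X. Wang and B. Zhu \cite{WZ26} recently answered the first question: the conjecture holds in a $C^\infty$ neighborhood of $g_0$.

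We show that it holds in much larger neighborhoods, whose metrics may have unbounded curvature and conjugate points. All metrics below are smooth. Set
\[
c_*=\frac23-\frac{\pi^2}{16}=0.0498\ldots
\]

\begin{theorem}\label{main}
Let $(M,g_0)$ be a closed hyperbolic $3$-manifold, and let $\alpha\in(0,1)$, $\Lambda>0$ and $0<c<c_*$. There is $\epsilon>0$ with the following property. Suppose that a metric $g$ on $M$ has $R_g\geq-6$ and satisfies one of the conditions

(A) $\|g-g_0\|_{C^\alpha}\leq\epsilon$,

(B) $\Ric_g\geq-\Lambda g$ and $d_{GH}\big((M,g),(M,g_0)\big)\leq\epsilon$.

\noindent Then
\begin{equation}\label{eq:main}
h(g)\leq2-c\,\big(V(g)-1\big)\leq2,
\end{equation}
and $h(g)=2$ only if $g$ is isometric to $g_0$.
\end{theorem}

By \cite{KSX}, one can neither take $\alpha=0$ in (A) nor drop the Ricci bound in (B). The constant $c_*$ is optimal if $M$ carries a nonzero trace-free Codazzi tensor. Case (B) answers the threshold question for manifolds of bounded diameter, with no assumption on their topology.

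\begin{cor}\label{football}
For each $D>0$ there is $A>1$ such that every closed Riemannian $3$-manifold $(M,g)$ with
\[
R_g\geq-6,\qquad\Ric_g\geq-2Ag,\qquad\diam(M,g)\leq D
\]
satisfies $h(g)\leq2$, with equality only if $g$ is hyperbolic.
\end{cor}

In the other direction, we strengthen the $C^0$ counterexamples of \cite{KSX}. For a positive nondecreasing function $\omega$, let $C^\omega$ denote the norm $\sup|S|+\sup|S(x)-S(y)|/\omega(d(x,y))$, where nearby points are compared by $g_0$-parallel transport.

\begin{theorem}\label{log}
Every closed hyperbolic $3$-manifold $(M,g_0)$ has metrics $g_i$ with $R_{g_i}\geq-6$ and $h(g_i)>2$ such that $g_i-g_0$ is bounded in $C^\omega$ for $\omega(r)=1/\log(1/r)$, and tends to $0$ in $C^\omega$ whenever $\omega(r)\log(1/r)\to\infty$ as $r\to0$.
\end{theorem}

Thus Conjecture \ref{AST} holds near $g_0$ for every modulus $r^\alpha$ with $\alpha>0$, and fails near $g_0$ for every modulus $(\log(1/r))^{-\beta}$ with $0<\beta<1$.

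\vspace{12pt}

\textbf{Overview of proof:}
In Section \ref{sec:ds} we shorten a closed geodesic by a factor $e^{-a}$, spreading the change over about $N$ dyadic scales. This raises the entropy by at least a multiple of $a^3$, while repairing the scalar curvature costs $O(a^2/N)$. Taking $N$ comparable to $1/a$ gives Theorem \ref{log}.

Section \ref{sec:rough} contains the main new estimate. If $S$ is small in $C^\alpha$, then $h(g_0+S)$ is bounded above by its second order Taylor polynomial, up to a small multiple of $\|S\|_{H^s}^2$ for some $s<1$. In Section \ref{sec:comp} we use the Ricci flow to find a metric $g_0+S\leq g$, up to diffeomorphism, with $S$ small in a H\"older norm and $\|S\|_{H^s}^2\leq C(V(g)-1)$. The flow loses a small power of the scale, which is affordable because $s<1$. The Hessian computed in \cite{WZ26} then gives \eqref{eq:main}.

\vspace{1em}

\textbf{Related work and questions:}
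The closest result is that of Wang and Zhu. Starting from L. Flaminio's formula \cite{Fla95}, they diagonalize the Hessian of the entropy under a scalar curvature constraint. We use their computation as a black box, and $c_*$ comes from it. They also show that in every dimension $n\geq4$ the analogue of Conjecture \ref{AST} can fail for metrics $C^\infty$-close to a hyperbolic one. The Ricci flow was used for the minimal surface entropy by Lowe and A. Neves \cite{LN21}, and for the volume entropy of smooth perturbations of $g_0$ by K. Butt, A. Erchenko and T. Humbert \cite{BEH25}. The model for Corollary \ref{football}, suggested in \cite{KSX}, is H. Bray's Football Theorem \cite{Bray97}.

Three questions are not settled here. We do not know whether $A$ can be chosen independent of $D$. Lowe's question remains open in general, although (B) answers it in a Gromov-Hausdorff neighborhood of $g_0$, because nonpositive curvature and $R_g\geq-6$ force $\Ric_g\geq-3g$. Finally, we do not determine the exact critical modulus between Theorems \ref{main}(A) and \ref{log}.

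\vspace{1em}

\textbf{Notation:}
Unless stated otherwise, norms and derivatives refer to $g_0$, the measures on $M$ and on its unit tangent bundle $SM$ have total mass $1$, and $\|\cdot\|$ is the $L^2$ norm. We write $\Delta=\nabla^*\nabla\geq0$, and $\phi_t$ is the geodesic flow of $g_0$. For a symmetric $2$-tensor $S$, put $S^\vee(v)=S(v,v)$ and $\av S=\int_{SM}S^\vee=\frac13\int_M\tr S$.

For $v\in SM$, lift the $g_0$-geodesic segment of length $T$ with initial velocity $v$ to $\mathbb H^3$, and let $D_g(v,T)$ be the $\tilde g$-distance between its endpoints. Integrating $e^{-b\,d_{\tilde g}(x,\cdot)}$ in hyperbolic polar coordinates and averaging over $x$ shows that
\begin{equation}\label{eq:Z}
Z_g(b)=\int_0^\infty\int_{SM}e^{2T-bD_g(v,T)}\,dv\,dT
\end{equation}
is finite for $b>h(g)$ and infinite for $b<h(g)$.

\section{Drawstrings with a logarithmic modulus of continuity}\label{sec:ds}

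\begin{theorem}\label{thm:ds}
Let $(M,g_0)$ be a closed hyperbolic $3$-manifold. There is $C>0$ such that for all small $a>0$ there is a metric $g$ with

(i) $R_g\geq-6$,

(ii) $|g-g_0|\leq Ca$ and $|\nabla g|\leq e^{C/a}$,

(iii) $h(g)\geq2+a^3/C$.
\end{theorem}

This implies Theorem \ref{log}. Indeed, by (ii) the values of $g-g_0$ at points at distance $d$ differ by at most $\min\{2Ca,e^{C/a}d\}$. Treating $d\geq e^{-2C/a}$ and $d<e^{-2C/a}$ separately, we see that this is at most $C'\min\{a,1/\log(1/d)\}$.

\vspace{6pt}
\noindent\textbf{Proof overview:} We use the warped form of the drawstrings of \cite{KX,KSX}, but restore the scalar curvature by a conformal factor with small integral. The entropy is bounded below by averaging lengths over the Liouville measure, as in A. Katok's argument \cite{Kat82}.

\begin{proof}
Let $\gamma$ be a simple closed geodesic with an embedded tube of radius $r_0<1$, on which $g_0=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dt^2$. Let $N\geq1/a$ and $x=N^{-1}\log(1/r)$. Until $N$ is chosen, constants do not depend on $a$ or $N$. Fix a smooth nondecreasing $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $u=-a\chi(x)$ and
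\[
\check g=e^{-2u}\big(dr^2+\sinh^2r\,d\theta^2\big)+e^{2u}\cosh^2r\,dt^2,
\]
extended by $g_0$. This metric is smooth because $u$ is constant near $\gamma$. By the computation in \cite[Section 1]{KSX},
\[
R_{\check g}=-e^{2u}\big(6+2u_r^2+4u_r\tanh r\big).
\]
We have $0\leq u_r\leq Ca/(Nr)$, and $r^2\leq a/N$ on the support of $u_r$. Hence $R_{\check g}\geq-6-q$, where $q=Ca^2/(Nr)^2$ for $1\leq x\leq2$ and $q=0$ elsewhere.

Fix a smooth nonincreasing $\chi_1$ which is $1$ on $(-\infty,\frac12]$ and $0$ on $[3,\infty)$, with $\chi_1'<0$ on $[1,2]$. Fix also a cutoff $\zeta(r)\in[0,1]$ which is $1$ on $[0,r_0/2]$ and $0$ near $r_0$. Define $w_1$, vanishing outside the tube, by
\[
-e^u\sinh r\cosh r\;w_1'(r)=\frac{C_1a^2}N\,\zeta(r)\chi_1(x).
\]
It is constant near $\gamma$, and
\[
\Delta_{\check g}w_1=\frac{C_1a^2e^u}{N\sinh r\cosh r}\,\frac d{dr}\big(\zeta(r)\chi_1(x)\big).
\]
For a large fixed $C_1$ we get $8\Delta_{\check g}w_1\geq2q$ where $r\leq r_0/2$, and $|\Delta_{\check g}w_1|\leq Ca^2/N$ elsewhere. So for a large fixed $C_2$, the function $w=w_1+C_2a^2/N$ satisfies $8\Delta_{\check g}w+24w\geq2q$. Since $0\leq w_1\leq Ca^2N^{-1}\min\{N,\log(1/r)\}$ in the tube,
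\[
0\leq w\leq Ca^2\leq1,\qquad\int_Mw\leq Ca^2/N.
\]
Set $g=(1+w)^4\check g$. Then
\[
(1+w)^5R_g=8\Delta_{\check g}w+(1+w)R_{\check g}\geq-6-30w\geq-6(1+w)^5,
\]
which is (i). Also $|g-g_0|\leq Ca$ and $|\nabla g|\leq e^{CN}$.

Every $g_0$-unit vector has $g$-length at most $1+\psi$, where $\psi=Cw+Ca\mathbf 1_{\{r\leq e^{-N}\}}$, and $\int_M\psi\leq Ca^2/N$. Let $\varrho=c_1\sqrt a$. Let $U\subset SM$ consist of the vectors whose lifted geodesic stays within $\varrho$ of one lift of $\gamma$ during $[0,1]$. Since $U$ contains a $(\varrho/C)$-neighborhood of a periodic orbit, its measure is at least $\varrho^4/C$.

For $v\in U$, the $t$-coordinates of the two endpoints differ by a number in $[\frac34,1]$. Join the endpoints by three $g_0$-geodesic segments, with the middle one on the axis and the outer ones each advancing $t$ by $\frac14$. The outer segments have $g_0$-length at most $\frac14+C\varrho^2$, and their velocities have components $O(\varrho)$ orthogonal to $\p_t$. As $u\leq0$, they are stretched by at most $1+Ca\varrho^2+Ca^2$. The middle segment has $g$-length at most $\frac12e^{-a}+Ca^2$. Fixing $c_1$ small, we obtain $D_g(v,1)\leq1-a/4$ on $U$. Therefore
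\[
\bar D:=\int_{SM}D_g(v,1)\,dv\leq1+\frac{Ca^2}N-\frac{a^3}C.
\]
Choose $N=C_3/a$ with $C_3$ large. Then (ii) holds and $\bar D\leq1-a^3/C'$. The triangle inequality and flow invariance give $\int D_g(v,T)\,dv\leq T\bar D+C$. By Jensen's inequality $Z_g(2/\bar D)=\infty$, so $h(g)\geq2/\bar D$. This proves (iii).
\end{proof}

\section{Entropy of rough perturbations}\label{sec:rough}

For some $m\geq4$, the entropy is a $C^3$ function on a $C^m$ neighborhood of $g_0$ \cite{KKPW89,Con92}, and its derivative at $g_0$ is $S\mapsto-\av S$ \cite{KKW91}. Denoting its Hessian by $\cH$, we have
\begin{equation}\label{eq:taylor}
\big|h(g_0+S)-2+\av S-\tfrac12\cH(S)\big|\leq C\|S\|_{C^m}^3
\end{equation}
when $\|S\|_{C^m}$ is small. The upper bound persists at H\"older regularity in the following form.

\begin{theorem}\label{thm:rough}
For each $\alpha\in(0,1)$ there is $s\in(0,1)$ with the following property. For each $\delta\in(0,\frac12)$ there are $\tau,\epsilon>0$ such that all smooth $S$ with $\|S\|_{C^\alpha}\leq\epsilon$ satisfy
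\[
h(g_0+S)\leq2-\av S+\frac{\cH(e^{-\tau\Delta}S)}{2(1-\delta)}+\delta\|S\|_{H^s}^2.
\]
\end{theorem}

\noindent\textbf{Proof overview:} The entropy is convex, so the dyadic pieces of $S$ can be treated one at a time. For a single piece, we bound distances from below by the integral of a function $\Phi$ along hyperbolic geodesics. The mean of $\Phi$ is small because $S$ oscillates in most directions. Equidistribution of horospheres turns this into an entropy bound.

The first lemma is the H\"older argument behind the convexity of M. Burger's Manhattan curve \cite{Bur93}.

\begin{lemma}\label{lem:convex}
If $g=\sum_j\kappa_jg_j$ is a finite convex combination of metrics on $M$, then $h(g)\leq\sum_j\kappa_jh(g_j)$.
\end{lemma}

\begin{proof}
Concavity of the square root gives $D_g\geq\sum\kappa_jD_{g_j}$. Take $b_j>h(g_j)$ and define $b$ by $1/b=\sum\kappa_j/b_j$. H\"older's inequality gives $Z_g(b)\leq\prod Z_{g_j}(b_j)^{b\kappa_j/b_j}<\infty$. Hence $h(g)\leq b\leq\sum\kappa_jb_j$.
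\end{proof}

\begin{prop}\label{prop:scale}
For each $\alpha\in(0,1)$ there are $\nu_0,C$ such that the following holds for $\nu\geq\nu_0$ and $B>0$. If $S=\Delta S'$ for a smooth symmetric tensor $S'$, and
\begin{equation}\label{eq:scale}
\|\nabla^kS\|_\infty\leq\nu^{k-\alpha}\ \ (0\leq k\leq2),\qquad\|\nabla^kS'\|\leq B\nu^{k-2}\ \ (1\leq k\leq m+4),
\end{equation}
then $h(g_0+S)\leq2+C\nu^{2-\alpha/7}B^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Put $\beta=\alpha/56$ and $s=1-\beta$. For $j\geq1$ write $\nu=2^j$ and
\[
S_j'=\int_{4^{-j}}^{4^{1-j}}e^{-t\Delta}S\,dt,\qquad S_j=\Delta S_j',\qquad\kappa_j=\nu^{-\beta}.
\]
With $\tau=4^{-J}$ we have $S=e^{-\tau\Delta}S+\sum_{j>J}S_j$. The standard heat semigroup bounds give
\[
\|\nabla^kS_j\|_\infty\leq C_k\nu^{k-\alpha}\|S\|_{C^\alpha}\ \ (k\geq0),\qquad\|\nabla^kS_j'\|\leq C_k\nu^{k-2-s}\|S\|_{H^s}\ \ (k\geq1).
\]
If $\|S\|_{C^\alpha}\leq1$ and $j$ is large, Proposition \ref{prop:scale} applies to $S_j/\kappa_j$ with exponent $\alpha/2$ and $B=C\nu^{\beta-s}\|S\|_{H^s}$. It yields
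\[
\kappa_j\big(h(g_0+S_j/\kappa_j)-2\big)\leq C\nu^{-\beta}\|S\|_{H^s}^2.
\]
Fix $J$ so large that the right sides for $j>J$ sum to at most $\frac\delta2\|S\|_{H^s}^2$, and that $\kappa=\sum_{j>J}\kappa_j<\delta$. Then
\[
g_0+S=(1-\delta)\Big(g_0+\frac{e^{-\tau\Delta}S}{1-\delta}\Big)+\sum_{j>J}\kappa_j\Big(g_0+\frac{S_j}{\kappa_j}\Big)+(\delta-\kappa)g_0.
\]
Lemma \ref{lem:convex} extends to this sum, since $h$ is continuous in $C^0$. Apply \eqref{eq:taylor} to the first metric. We have $\av e^{-\tau\Delta}S=\av S$, and the cubic error is at most $C_\tau\|S\|^3\leq\frac\delta2\|S\|_{H^s}^2$ if $\epsilon$ is small.
\end{proof}

Proposition \ref{prop:scale} rests on two lemmas, whose proofs are given at the end of the section.

\begin{lemma}\label{lem:Phi}
Under the hypotheses of Proposition \ref{prop:scale}, there is a function $\Phi$ on $SM$ such that

(i) $D_{g_0+S}(v,T)\geq\int_0^T\big(1+\Phi(\phi_tv)\big)\,dt-C$ for all $v$ and $T$,

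(ii) $|\Phi|\leq C\nu^{-\alpha}$ and $\Lip\Phi\leq C\nu$,

(iii) $\big|\int\Phi\big|+\|\Phi\|^2\log\nu\leq C\nu^{2-\alpha/7}B^2$.
\end{lemma}

\begin{lemma}\label{lem:pressure}
There are $C,c>0$ such that, if $\Psi$ is Lipschitz on $SM$, $L\geq1$ and $L\|\Psi\|_\infty\leq1$, then
\[
\limsup_{T\to\infty}\frac1T\log\int_{SM}e^{\int_0^T\Psi\circ\phi_t\,dt}\leq\int\Psi+L\|\Psi\|^2+C(1+\Lip\Psi)e^{-cL}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Let $B_1=\nu^{-3m-6}$, and suppose first that $B\geq B_1$. Apply Lemma \ref{lem:pressure} to $\Psi=-b\Phi$, where $2\leq b\leq3$. Take $L=C\log\nu$ with $C$ so large that the last term is at most $B_1^2$. The condition $L\|\Psi\|_\infty\leq1$ holds for large $\nu$ by (ii). By (iii), the growth rate is at most $\epsilon_1=C\nu^{2-\alpha/7}B^2$. So by (i), $Z_{g_0+S}(b)<\infty$ whenever $2+\epsilon_1<b\leq3$. This proves the claim if $\epsilon_1<1$. Otherwise it follows from the trivial bound $h(g_0+S)\leq3$.

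If $B<B_1$, write $S=tS_1$ with $t=B/B_1$. The Sobolev inequality gives $\|S_1\|_{C^m}\leq CB_1\nu^{m+2}$. Hence $S_1$ satisfies \eqref{eq:scale} with $B_1$ in place of $B$, and $\|S_1\|_{C^m}^3\leq CB_1^2$. Since $\av S=0$, two applications of \eqref{eq:taylor} give
\[
h(g_0+S)-2\leq t^2\big(h(g_0+S_1)-2\big)+Ct^2B_1^2.
\]
The first case, applied to $S_1$, finishes the proof.
\end{proof}

We prove the lemmas on the bundle $FM$ of orthonormal frames $f=(v,e_1,e_2)$, with its invariant probability measure. Functions on $SM$ and the flow $\phi_t$ are lifted to $FM$, and $D$ denotes differentiation there. Let $X,H_1,H_2$ be the horizontal fields in the directions $v,e_1,e_2$, and let $V_k$ be the vertical field rotating $v$ toward $e_k$. All these fields preserve the measure.

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
Set $\mu=\nu^{\alpha/3}$, $l=\mu/\nu$, $F=\frac12S^\vee$, and
\[
\bar F=\frac1l\int_0^lF\circ\phi_t\,dt,\qquad w=-\frac1l\int_0^l(l-t)\,F\circ\phi_t\,dt.
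\]
Then $F=\bar F+Xw$. Let $W=(S,Dw)$, viewed as a vector-valued function on $FM$. Its norm descends to $SM$. By \eqref{eq:scale},
\begin{equation}\label{eq:Wbounds}
\begin{gathered}
\|D^k\bar F\|_\infty\leq C\nu^{k-\alpha},\qquad\|D^kW\|_\infty\leq C\mu\nu^{k-\alpha}\qquad(k\leq1),\\
\|D^k\bar F\|\leq CB\nu^k\ \ (k\leq6),\qquad\|D^kW\|\leq C\mu B\nu^k\ \ (k\leq3).
\end{gathered}
\end{equation}
For $z\in\mathbb R^2$, let $f\mapsto f_z$ be the time-one flow of $z_1H_1+z_2H_2$. With a constant $C_0$ fixed in Step 1, define
\[
\Phi(f)=\inf_{z\in\mathbb R^2}\Big[\bar F(f_z)-C_0|W(f_z)|^2+\tfrac1{20}\tanh^2|z|\Big].
\]
This depends only on $v$. By \eqref{eq:Wbounds}, the first two terms are $O(\nu^{-\alpha})$ and have Lipschitz constant $O(\nu)$. For large $\nu$ the infimum may therefore be restricted to $|z|\leq1$, and (ii) follows.

\vspace{6pt}
\noindent\textit{Step 1: the distance bound.} Lift to $\mathbb H^3$, and use Fermi coordinates $(t,z)$ about the geodesic of $v$, with $r=|z|$. The unit field $n=\p_t/\cosh r$ is the first vector of the frame $(\phi_tf)_z$, and $|\nabla n|=\tanh r$. Let $\xi$ be a curve from $(0,0)$ to $(T,0)$, parametrized by $g_0$-arclength. Along $\xi$ put
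\[
\vartheta=|\dot\xi-n|,\qquad\Theta=1-\dot t=1-\frac{1-\vartheta^2/2}{\cosh r}.
\]
Considering the two signs of $1-\vartheta^2/2$ shows that $\Theta\geq\frac15(\vartheta^2+\tanh^2r)$. The velocity of the curve $n\circ\xi$ in the unit tangent bundle differs from $X$ by at most $\vartheta+\tanh r$. Thus, for $g=g_0+S$ and $C_0$ large,
\begin{align*}
|\dot\xi|_g&\geq1+F(n)-C|S|\vartheta-C|S|^2\\
&\geq1+\bar F(n)+(w\circ n\circ\xi)'-C|W|(\vartheta+\tanh r)-C|W|^2\\
&\geq1+\bar F(n)+(w\circ n\circ\xi)'-C_0|W|^2-\tfrac14\Theta\\
&\geq1+\Phi(\phi_tv)+(w\circ n\circ\xi)'-\tfrac12\Theta.
\end{align*}
Since $\Phi\geq-\frac12$, we have $1+\Phi-\frac12\Theta\geq(1+\Phi)\dot t$. Integrating along $\xi$ gives (i), with constant $2\|w\|_\infty$.

\vspace{6pt}
\noindent\textit{Step 2: averaging.} We claim that
\begin{equation}\label{eq:averaging}
\|\bar F\|^2\leq CB^2\mu^{-1}\log\nu.
\end{equation}
This is a version of the velocity averaging lemma \cite{GLPS88}. Let $u_0,u_1,u_2$ be the derivatives of $-\frac12(S')^\vee$ along $X,H_1,H_2$. Then $F=Xu_0+H_1u_1+H_2u_2$. The $u_k$ are components of $-\frac12\nabla S'$, so they and their vertical derivatives have $L^2$ norm at most $CB/\nu$. Also $\|F\|+\|V_kF\|+\|H_ku_k\|\leq CB$.

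The average of $Xu_0$ over $[0,l]$ has norm at most $2\|u_0\|/l\leq CB/\mu$. For $k=1,2$, the Jacobi equation gives
\[
\sinh t\,(H_ku_k)\circ\phi_t=V_k(u_k\circ\phi_t)-\cosh t\,(V_ku_k)\circ\phi_t.
\]
Integrating by parts along $V_k$, we get $|\langle(H_ku_k)\circ\phi_t,F\rangle|\leq CB^2\min\{1,(\nu|t|)^{-1}\}$ for $|t|\leq1$. Hence
\[
\|\bar F\|^2\leq\frac{CB^2}\mu+\frac{CB^2}{l^2}\int_0^l\int_0^l\min\Big\{1,\frac1{\nu|t-t'|}\Big\}\,dt\,dt',
\]
which gives \eqref{eq:averaging}. Interpolation with \eqref{eq:Wbounds} now yields
\begin{equation}\label{eq:interp}
\|D^k\bar F\|^2\leq CB^2\nu^{2k}(\mu^{-1}\log\nu)^{1/2}\qquad(k\leq3).
\end{equation}

\noindent\textit{Step 3: a maximal estimate.} For a smooth vector-valued $u$ on $FM$, put
\[
u^*(f)=\sup_{0<|z|\leq1}\frac{|u(f_z)-u(f)|}{|z|},\qquad Q=\sum_{k\leq3}\nu^{-2k}|D^ku|^2.
\]
We claim that
\begin{equation}\label{eq:maximal}
\|u^*\|^2\leq C\nu^2\log\nu\int_{FM}Q.
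\end{equation}
Let $\mathcal M(f)=\nu^2\int_{|y|\leq2}Q(f_y)(|y|+\nu^{-1})^{-2}\,dy$. The Sobolev inequality on planar discs of radius $1/\nu$ gives
\[
|u(f_z)|^2+\nu^{-2}|\p_zu(f_z)|^2\leq C(|z|+\nu^{-1})^2\mathcal M(f)\qquad(|z|\leq1).
\]
Use the bound on $u$ when $|z|\geq1/\nu$, and the bound on $\p_zu$ when $|z|\leq1/\nu$. This gives $(u^*)^2\leq C\mathcal M$. Each map $f\mapsto f_y$ preserves the measure, so integration proves \eqref{eq:maximal}.

\vspace{6pt}
\noindent\textit{Step 4: proof of (iii).} Let $G=\bar F-\Phi$. Taking $z=0$ shows that $G\geq0$. For $|z|\leq1$ we have $|W(f_z)|^2\leq2|W(f)|^2+4\|W\|_\infty W^*(f)|z|$ and $\tanh^2|z|\geq|z|^2/2$. Maximizing a quadratic polynomial in $|z|$ gives
\[
G\leq C\big((\bar F^*)^2+|W|^2+\|W\|_\infty^2(W^*)^2\big).
\]
By \eqref{eq:Wbounds}, \eqref{eq:interp} and \eqref{eq:maximal},
\[
\int G\leq CB^2\Big(\nu^2\mu^{-1/2}(\log\nu)^{3/2}+\mu^2+\nu^{2-2\alpha}\mu^4\log\nu\Big)\leq C\nu^{2-\alpha/7}B^2.
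\]
Since $\int\bar F=\frac12\av S=0$, we have $\int\Phi=-\int G$. Finally,
\[
\|\Phi\|^2\leq2\|\bar F\|^2+2\|G\|_\infty\int G\leq CB^2+C\nu^{-\alpha}\int G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
Let $u_y$, $y\in\mathbb R^2$, be the unstable horospherical action on $FM$. It preserves the measure, and $\phi_t\circ u_y=u_{e^ty}\circ\phi_t$. Exponential mixing implies that horospheres equidistribute at a polynomial rate (see \cite[Section 2.4]{KM96}; Lipschitz test functions are handled by mollification). That is, for $\psi$ on $SM$, $f\in FM$ and $R\geq1$,
\begin{equation}\label{eq:equi}
\Big|\frac1{\pi R^2}\int_{|y|\leq R}\psi(u_yf)\,dy-\int\psi\Big|\leq CR^{-c}\big(\|\psi\|_\infty+\Lip\psi\big).
\end{equation}
Put $\psi=e^{L\Psi}$ and $\Pi_n=\prod_{k=0}^{n-1}\psi\circ\phi_{kL}$. Write $\int_0^{nL}\Psi\circ\phi_t\,dt$ as the average over $t\in[0,L]$ of $\log\Pi_n\circ\phi_t$. Jensen's inequality and flow invariance give
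\[
\int e^{\int_0^{nL}\Psi\circ\phi_t\,dt}\leq\int\Pi_n.
\]
For $|y|\leq e^{-(n-1/2)L}$ we have $|\log\Pi_n\circ u_y-\log\Pi_n|\leq CLe^{-L/2}\Lip\Psi$. Average the identity $\int\Pi_{n+1}=\int(\Pi_n\cdot\psi\circ\phi_{nL})\circ u_y$ over these $y$, and use \eqref{eq:equi} with $R=e^{L/2}$. This gives
\[
\int\Pi_{n+1}\leq e^{CLe^{-L/2}\Lip\Psi}\Big(\int\psi+CL(1+\Lip\Psi)e^{-cL/2}\Big)\int\Pi_n.
\]
Since $\int\psi\leq1+L\int\Psi+L^2\|\Psi\|^2$, the lemma follows by iteration.
\end{proof}

\section{Volume entropy comparison}\label{sec:comp}

We now prove Theorem \ref{main} and Corollary \ref{football}. Both cases of the theorem follow from one statement about the normalized Ricci flow
\begin{equation}\label{eq:flow}
\p_tg=-2E,\qquad E=\Ric_g+2g.
\end{equation}
Put $\rho=\tr_gE=R_g+6$. In dimension $3$, with all operators taken with respect to $g(t)$,
\begin{equation}\label{eq:evol}
\p_t\rho=-\Delta\rho-4\rho+2|E|^2,\qquad\p_tE=-\mathcal LE+E*E,
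\end{equation}
where $\mathcal LE=\Delta E-2E+2(\tr E)g$. In particular, the condition $\rho\geq0$ is preserved.

At $g_0$, the Bochner formula gives $\Delta\geq3$ on trace-free tensors, so $\mathcal L\geq1$. Consequently $g_0$ is stable (see \cite{Ye93,Bam14}): if $g_i\to g_0$ smoothly, then for large $i$ the flows starting at $g_i$ exist for all time, and $\sup e^{ct}|\nabla^kE_i|\to0$ for each $k$ and some $c>0$.

\subsection{Comparison along the Ricci flow}

Call a tensor TT if it is trace-free and divergence-free. The operator $P=\Delta-2$ preserves TT tensors and agrees with $\mathcal L$ on them.

\begin{theorem}[Flaminio \cite{Fla95}, Wang-Zhu \cite{WZ26}]\label{thm:WZ}
Every smooth TT tensor $S$ on a closed hyperbolic $3$-manifold satisfies
\[
\cH(S)\leq\frac{\pi^2}{128}\langle PS,S\rangle+\frac13\|S\|^2.
\]
\end{theorem}

Here is the translation from \cite[Theorems 1.3, 1.4 and Proposition 2.1]{WZ26}. The second derivative of $V^{1/3}h$ in the direction $S$ is $\frac14\Cov((PS)^\vee,S^\vee)$, where $\Cov$ is the covariance of the geodesic flow. This form is diagonal in a TT eigenbasis of $\Delta$. If $\Delta S=\lambda S$, then $\Cov(S^\vee,S^\vee)=\frac2{15}\kappa_3(\lambda)\|S\|^2$, where $\kappa_3$ is decreasing on $[3,\infty)$ and $\kappa_3(3)=15\pi^2/64$. The term $\frac13\|S\|^2$ appears because $V'=0$ and $V''=-\frac12\|S\|^2$ along $g_0+tS$.

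If $S\neq0$ is trace-free and Codazzi, then $\lambda=3$. The curve of metrics with $R=-6$ tangent to $S$ in \cite[Sections 3 and 4]{WZ26} has $V''=\frac18\|S\|^2$ and $h''=(\frac{\pi^2}{128}-\frac1{12})\|S\|^2=-c_*V''$. So in this case $c_*$ cannot be increased.

\begin{prop}\label{prop:flow}
Let $g_i$ be metrics on $M$ with $R_{g_i}\geq-6$, whose flows \eqref{eq:flow} exist on a common interval $[0,T]$. Suppose that for some $\sigma\in(0,1]$ and $C>0$,

(i) $\sup_{M\times(0,T]}t|E_i|_{g_i(t)}\to0$,

(ii) $E_i(t)\geq-Ct^{\sigma-1}g_i(t)$,

(iii) $g_i(T)\to g_0$ smoothly, up to diffeomorphisms.

\noindent Let $c<c_*$. Then for all large $i$, either $g_i$ is hyperbolic, or $V(g_i)>1$ and $h(g_i)\leq2-c(V(g_i)-1)$.
\end{prop}

\begin{proof}
We may pass to subsequences and assume that no $g_i$ is hyperbolic. We usually omit the index $i$, and all constants are independent of it.

By stability, the flow exists for all time and converges to a hyperbolic metric. By Mostow rigidity we may pull back so that the limit is $g_0$. Then $|E|_{g(t)}\leq\epsilon/t$ for all $t>0$, where $\epsilon=\epsilon_i\to0$, and (ii) holds on $(0,1]$. Shi's estimates give $|\nabla^k\Rm|_{g(t)}\leq C_kt^{-1-k/2}$ for $t\leq1$. By interpolation and integration from $t=\infty$, we have $g_i(t)\to g_0$ smoothly and uniformly on $[t_0,\infty)$, for each $t_0>0$.

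\vspace{6pt}
\noindent\textit{Step 1: the volume excess controls the curvature.} Let $dv_t$ be the volume form of $g(t)$ divided by $\Vol(M,g_0)$, and let $\|\cdot\|_t$ be the $L^2$ norm defined by $g(t)$ and $dv_t$. Put $I(t)=\int\rho\,dv_t\geq0$. Since $\p_tdv_t=-\rho\,dv_t$,
\[
\eta^2:=V(g(0))-1=\int_0^\infty I\,dt,\qquad I'=2\|E\|_t^2-4I-\int\rho^2\,dv_t.
\]
Here $\eta>0$, because $I\equiv0$ would force $E\equiv0$. As $0\leq\rho\leq2\epsilon/t$,
\[
\big(t^{2\epsilon}e^{4t}I\big)'\geq2t^{2\epsilon}\|E\|_t^2.
\]
Thus $I(t)\leq Ct^{-2\epsilon}I(1)$ for $t\leq1$, which shows that $\eta_i\to0$. Also $I(1)\leq C\int_1^2I\,dt\leq C\eta^2$, and so
\begin{equation}\label{eq:short}
\int_0^1t^{2\epsilon}\|E\|_t^2\,dt\leq C\eta^2.
\end{equation}
Integrating the formula for $I'$ over $[t_0,\infty)$ gives
\begin{equation}\label{eq:sharp}
\int_{t_0}^\infty\|E\|_t^2\,dt\leq\Big(2+\frac\epsilon{t_0}\Big)\eta^2.
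\end{equation}
For $t\leq1$, \eqref{eq:evol} gives $\frac d{dt}\|E\|_t^2\leq-2\|\nabla^{g(t)}E\|_t^2+\frac Ct\|E\|_t^2$. Hence $\|E(1)\|\leq C\eta$, and
\begin{equation}\label{eq:energy}
\int_{t_0}^{4t_0}\|\nabla^{g(t)}E\|_t^2\,dt\leq\frac C{t_0}\int_{t_0/2}^{4t_0}\|E\|_t^2\,dt\qquad(t_0\leq\tfrac14).
\end{equation}
For $t\geq1$, the metric is $C^1$-close to $g_0$, where $\mathcal L\geq1$. So $\frac d{dt}\|E\|_t^2\leq-C^{-1}\|E\|_{H^1}^2$, and therefore
\begin{equation}\label{eq:tail}
\int_{t_1}^\infty\|E\|_{H^1}\,dt\leq Ce^{-t_1/C}\eta\qquad(t_1\geq1).
\end{equation}

\noindent\textit{Step 2: a smaller metric which is H\"older close to $g_0$.} Write
\[
\hat S:=g(0)-g_0=\sum_{j\geq0}S_j,\qquad S_0=g(1)-g_0,\qquad S_j=2\int_{4^{-j}}^{4^{1-j}}E\,dt\ \ (j\geq1).
\]
By \eqref{eq:tail}, $\|S_0\|_{H^1}\leq C\eta$. For $j\geq1$ put $\nu=2^j$, and write $A_1\lessapprox A_2$ if $A_1\leq C\nu^{C\epsilon}A_2$. For $t\leq1$, integrating the flow gives $\frac12t^{2\epsilon}g_0\leq g(t)\leq2t^{-2\epsilon}g_0$. Integrating Shi's bound on $\nabla\Ric$ shows that the connections of $g(t)$ and $g_0$ differ by at most $Ct^{-1/2-C\epsilon}$. Together with \eqref{eq:short}, \eqref{eq:energy}, (ii) and the Cauchy-Schwarz inequality, this gives
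\begin{equation}\label{eq:pieces}
\|\nabla S_j\|_\infty\lessapprox\nu,\qquad\nu\|S_j\|+\|\nabla S_j\|\lessapprox\eta,\qquad S_j\geq-C\nu^{-2\sigma+C\epsilon}g_0.
\end{equation}
Each fixed $S_j$ tends to $0$ smoothly as $i\to\infty$. Choose $J=J_i\to\infty$ so slowly that $\sum_{j<J}\|S_j\|_{C^1}\to0$.

The remaining pieces are only known to be small from below, so we truncate them. For $j\geq J$ put $a_j=\nu^{-\sigma}$, so that $S_j\geq-a_jg_0$ for large $i$. Viewing tensors as endomorphisms through $g_0$, define
\[
S_j^\circ=S_j\Big(1+\frac{S_j}{2a_j}\Big)^{-1}=2a_j-2a_j\Big(1+\frac{S_j}{2a_j}\Big)^{-1}.
\]
Since $1+S_j/(2a_j)\geq\frac12$,
\[
|S_j^\circ|\leq C\min\{a_j,|S_j|\},\qquad|\nabla S_j^\circ|\leq4|\nabla S_j|,\qquad0\leq S_j-S_j^\circ\leq S_j^2/a_j.
\]
Let $S=\sum_{j<J}S_j+\sum_{j\geq J}S_j^\circ$. This tensor is smooth, because for fixed $i$ we have $S_j=O(4^{-j})$ in every $C^k$. Also $S\leq\hat S$.

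Put $\alpha'=\sigma/4$, and let $s<1$ be the exponent which Theorem \ref{thm:rough} assigns to $\alpha'$. Interpolation in \eqref{eq:pieces} gives
\[
\|S_j^\circ\|_{C^{\alpha'}}\lessapprox\nu^{-\sigma/2},\qquad\|S_j\|_{H^s}\lessapprox\nu^{s-1}\eta,\qquad\|S_j^\circ\|_{H^s}\lessapprox\nu^{s-1}\eta.
\]
Moreover, $\|S_j-S_j^\circ\|_{L^1}\lessapprox\nu^{\sigma-2}\eta^2$. As $\epsilon\to0$, all these bounds are uniformly summable for large $i$. We conclude that
\begin{equation}\label{eq:S}
\begin{gathered}
\|S\|_{C^{\alpha'}}\to0,\qquad\|S\|_{H^s}+\|\hat S\|_{H^s}\leq C\eta,\\
\|\hat S-S\|=o(\eta),\qquad\av(\hat S-S)=o(\eta^2).
\end{gathered}
\end{equation}
In particular $g_0+S$ is a metric, and $h(g(0))\leq h(g_0+S)$ because $g_0+S\leq g(0)$.

\vspace{6pt}
\noindent\textit{Step 3: linearization.} By \eqref{eq:sharp}, a subsequence of $E_i/\eta_i$ converges weakly in $L^2(M\times[t_0,\infty))$, for every $t_0>0$, to a tensor $e$ with $\int_0^\infty\|e\|^2\,dt\leq2$. By \eqref{eq:evol}, $\p_te=-\mathcal Le$ with respect to $g_0$. Since $\rho\geq0$ has space-time integral $\eta^2$, we get $\tr e=0$. The contracted Bianchi identity then shows that $e(t)$ is TT. So
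\[
e(t)=\sum_kc_ke^{-p_kt}\psi_k,\qquad\sum_k\frac{c_k^2}{2p_k}\leq2,
\]
where the $\psi_k$ are orthonormal TT eigentensors of $P$, with eigenvalues $p_k\geq1$.

We have $\hat S=2\int_0^\infty E\,dt$. By \eqref{eq:pieces} and \eqref{eq:tail}, the contributions of small and large times to $\hat S/\eta$ are uniformly small in $L^2$. Hence $\hat S/\eta$ converges weakly to
\[
\Sigma=2\int_0^\infty e\,dt=\sum_k\frac{2c_k}{p_k}\psi_k,\qquad\text{and}\qquad\langle P\Sigma,\Sigma\rangle=4\sum_k\frac{c_k^2}{p_k}\leq16.
\]
By \eqref{eq:S} and Rellich's theorem, both $\hat S/\eta$ and $S/\eta$ converge to $\Sigma$ strongly in $L^2$.

\vspace{6pt}
\noindent\textit{Step 4: conclusion.} For symmetric $3\times3$ matrices $Y\geq-\frac12$,
\[
\sqrt{\det(1+Y)}=1+\tfrac12\tr Y+\tfrac18(\tr Y)^2-\tfrac14|Y|^2+O\big(\min\{|Y|^2,|Y|^3\}\big).
\]
Take $Y=\hat S$ and integrate. The error is $o(\eta^2)$, because $\hat S/\eta$ converges in $L^2$ and $\eta\to0$. Using $\tr\Sigma=0$ and \eqref{eq:S}, we obtain
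\[
\av S=\Big(\frac23+\frac16\|\Sigma\|^2+o(1)\Big)\eta^2.
\]
For every $\tau>0$, the tensor $e^{-\tau\Delta}\Sigma$ is smooth and TT, and Theorem \ref{thm:WZ} gives $\cH(e^{-\tau\Delta}\Sigma)\leq\frac{\pi^2}8+\frac13\|\Sigma\|^2$. Theorem \ref{thm:rough} now yields, for every $\delta\in(0,\frac12)$,
\[
\limsup_{i\to\infty}\frac{h(g_i)-2}{\eta_i^2}\leq-\frac23-\frac16\|\Sigma\|^2+\frac1{1-\delta}\Big(\frac{\pi^2}{16}+\frac16\|\Sigma\|^2\Big)+C\delta.
\]
The right side tends to $-c_*$ as $\delta\to0$.
\end{proof}

If Theorem \ref{main} were false, there would be counterexamples $g_i$ with $\epsilon\to0$, all satisfying (A) or all satisfying (B). It remains to check (i)--(iii) for such sequences.

\subsection{Metrics close in a H\"older norm}

\begin{proof}[Proof of Theorem \ref{main}(A)]
Let $g=g_i$, with $\|g_i-g_0\|_{C^\alpha}\to0$. Up to diffeomorphisms, the flow \eqref{eq:flow} is the normalized Ricci-DeTurck flow $\bar g(t)$ with background $g_0$. It satisfies
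\[
\p_t\bar g=\bar g^{ab}\nabla_a\nabla_b\bar g+O\big(1+|\nabla\bar g|^2\big).
\]
For initial data $C^0$-close to $g_0$, this flow exists on a fixed interval $[0,T]$, with
\begin{equation}\label{eq:deturck}
\|\nabla^k(\bar g(t)-g_0)\|_\infty\leq C_kt^{-k/2}\|g-g_0\|_{C^0}\qquad(k\geq0);
\end{equation}
see \cite{Sim02,KL12} and \cite[Section 3]{BG19}. This gives (i) and (iii).

For (ii), let $r\in(0,1]$, $g_r=e^{-r^2\Delta}g$ and $u=\bar g-g_r$. Then $|\nabla^kg_r|\leq C_kr^{-k}$ and $|u(0)|\leq Cr^\alpha$. Since $|u|$ is uniformly small,
\[
(\p_t-\bar g^{ab}\nabla_a\nabla_b)|u|^2\leq-|\nabla u|^2+C|u|\big(|\nabla u|^2+r^{-2}\big)\leq Cr^{-2}.
\]
The maximum principle gives $|u(t)|^2\leq Cr^{2\alpha}+Ctr^{-2}$. For a given $t\leq\min\{T,1\}$ choose $r=t^{1/4}$, so that $|u(t)|\leq Ct^{\alpha/4}$. By \eqref{eq:deturck}, $\|u(t)\|_{C^3}\leq Ct^{-3/2}$. Interpolation then gives $|\nabla^2\bar g|+|\nabla\bar g|^2\leq Ct^{\alpha/12-1}$. So (ii) holds with $\sigma=\alpha/12$, and Proposition \ref{prop:flow} applies.
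\end{proof}

\subsection{Metrics with a lower Ricci bound}

We use the following theorem of M. Simon \cite[Theorem 1.9]{Sim12}, rescaled to the flow \eqref{eq:flow}.

\begin{theorem}\label{thm:simon}
Given $\Lambda,v_0>0$, there are $T,K>0$ with the following property. If a closed $3$-manifold has $\Ric\geq-\Lambda g$ and all its unit balls have volume at least $v_0$, then its flow exists on $[0,T]$ and satisfies
\[
\Ric\geq-Kg(t),\qquad|\Rm|\leq K/t,\qquad\Vol B_{g(t)}(x,1)\geq1/K,
\]
together with $e^{-Kt}d_{g(0)}-K\sqrt t\leq d_{g(t)}\leq e^{Kt}d_{g(0)}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(B)]
Suppose that $\Ric_{g_i}\geq-\Lambda g_i$, $R_{g_i}\geq-6$, and $(M,g_i)\to(M,g_0)$ in the Gromov-Hausdorff sense. By T. Colding's theorem \cite{Col97}, volumes of balls converge, and $V(g_i)\to1$. So Theorem \ref{thm:simon} applies uniformly in $i$ and gives (ii) with $\sigma=1$.

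By \eqref{perelman}, $V(g_i(T))\geq1$. Hence the integral of $\rho_i\geq0$ over $M\times[0,T]$ tends to $0$. By Hamilton's compactness theorem, every subsequence of the flows has a further subsequence converging smoothly on $(0,T]$, up to diffeomorphisms, to a flow on $M$ with $\rho\equiv0$. By \eqref{eq:evol} the limit is a static hyperbolic metric, hence isometric to $g_0$. This proves (iii). It also shows that $|E_i|\to0$ uniformly on $[t_0,T]$ for each $t_0>0$.

If (i) fails, then along a subsequence there are $t_i\to0$ and points $x_i$ at which $t_i|\Rm|(x_i,t_i)$ is bounded away from $0$. The distance estimates show that $(M,g_i(t_i))\to(M,g_0)$ in the Gromov-Hausdorff sense. By Colding's theorem and the Bishop-Gromov inequality, for each $\delta>0$ there is $r>0$ such that, for large $i$, all $g_i(t_i)$-balls of radius at most $r$ have at least $1-\delta$ times the Euclidean volume. Using Shi's estimates, we find that $(M,t_i^{-1}g_i(t_i),x_i)$ subconverges smoothly to a complete manifold with $\Ric\geq0$ whose balls have Euclidean volume. This limit is flat, contrary to the choice of $x_i$. So (i) holds, and Proposition \ref{prop:flow} applies.
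\end{proof}

The last ingredient is due to L. Chen, X. Rong and S. Xu \cite[Theorem D]{CRX19}.

\begin{theorem}\label{thm:CRX}
For all $D,\delta>0$ there is $\epsilon>0$ such that every closed Riemannian $3$-manifold with $\Ric\geq-2g$, $\diam\leq D$ and $h\geq2-\epsilon$ is diffeomorphic to a hyperbolic manifold by a map which distorts distances by at most $\delta$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{football}]
Otherwise there are $A_i\to1$ and non-hyperbolic $(M_i,g_i)$ which satisfy the hypotheses with $A=A_i$ and have $h(g_i)\geq2$. Apply Theorem \ref{thm:CRX} to the metrics $A_ig_i$. It shows that $(M_i,g_i)$ is diffeomorphic to a hyperbolic manifold of diameter at most $D+1$, and that their Gromov-Hausdorff distance tends to $0$.

There are only finitely many such hyperbolic manifolds. Indeed, the Margulis lemma bounds their injectivity radii from below, so Cheeger's finiteness theorem and Mostow rigidity apply. We may therefore assume that they all equal one $(M,g_0)$. Theorem \ref{main}(B) with $\Lambda=3$ then gives $h(g_i)<2$ for large $i$, a contradiction.
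\end{proof}

\end{document}
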